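# A short proof of the Defant–Schoolmann theorem on bounded general Dirichlet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant and Schoolmann proved that, under two hypotheses on the frequency $\lambda$, the Dirichlet series $\sum a_ne^{-\lambda_ns}$ that converge and are bounded on the right half-plane form a space isometric to a Hardy space on a compact abelian group. We give a one-page proof from textbook facts. A separate uniform boundedness argument shows that one of the two hypotheses is redundant and that the other is necessary.

## 1. Introduction

### The theorem

A *frequency* is a sequence $0\le\lambda_1<\lambda_2<\cdots$ tending to infinity. Put
$$L(\lambda)=\limsup_{n\to\infty}\frac{\log n}{\lambda_n},\qquad \mathbb C_+=\{s:\operatorname{Re}s>0\}.$$
If a series $D=\sum a_ne^{-\lambda_ns}$ converges at $s_0$, then it converges to a holomorphic function on $\operatorname{Re}s>\operatorname{Re}s_0$ [7, Chapter II].

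The space $\mathcal D^{\rm ext}_\infty(\lambda)$ consists of the somewhere convergent series $D$ whose sum agrees, for large $\operatorname{Re}s$, with a bounded holomorphic function $F$ on $\mathbb C_+$. We put $\|D\|_\infty=\sup_{\mathbb C_+}|F|$. The subspace of series that converge on all of $\mathbb C_+$ is denoted by $\mathcal D_\infty(\lambda)$.

A *$\lambda$-Dirichlet group* is a compact abelian group $G$ with a continuous homomorphism $\beta:\mathbb R\to G$ of dense range, such that for each $n$ some character $h_n$ of $G$ satisfies
$$h_n(\beta(t))=e^{-i\lambda_nt}\qquad(t\in\mathbb R).$$
We fix any such group, with its Haar probability measure. The space $H^\lambda_\infty(G)$ consists of the $f\in L_\infty(G)$ whose Fourier transform vanishes outside $\{h_n:n\ge1\}$. The characters are an orthonormal basis of $L_2(G)$, so these are exactly the essentially bounded functions $f=\sum a_nh_n$ with $(a_n)\in\ell_2$. The *Bohr map*
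$$\mathcal B:\ \sum a_nh_n\longmapsto\sum a_ne^{-\lambda_ns}$$
is linear and injective on $H^\lambda_\infty(G)$. Its range, with the transported norm, is called $\mathcal H_\infty(\lambda)$.

**Theorem 1.** *If $L(\lambda)<\infty$, then $\mathcal B$ is an isometry of $H^\lambda_\infty(G)$ onto $\mathcal D^{\rm ext}_\infty(\lambda)$. In particular, if also $\mathcal D^{\rm ext}_\infty(\lambda)=\mathcal D_\infty(\lambda)$, then $\mathcal D_\infty(\lambda)=\mathcal H_\infty(\lambda)$ isometrically.*

This contains the main theorem of Defant and Schoolmann [4, Theorem 4.12], whose map $\Psi$ is $\mathcal B^{-1}$. The case $\lambda_n=\log n$, $G=\mathbb T^\infty$ is due to Hedenmalm, Lindqvist and Seip [8].

### Previous proofs

To pass from $D$ to $f$, the proof in [4] imports the uniform convergence of Riesz's typical means on half-planes from [9], and then uses weak-star compactness. The passage from $f$ to $D$ has four stages.

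1. The function $f$ is restricted to almost every orbit of $\beta(\mathbb R)$.
2. A Fourier–Plancherel computation shows that the Poisson integrals of these restrictions are holomorphic.
3. This gives a Helson-type convergence theorem for almost every vertical limit of $D$.
4. One returns from a vertical limit to $D$, using typical means again and a completeness theorem for $\mathcal D_\infty(\lambda)$ from [9].

The shortest later route that I know goes through almost periodic functions. As an application of their theory of Riesz means, Defant and Schoolmann identified $H^\lambda_\infty(G)$, for every $\lambda$, with a space of bounded holomorphic almost periodic functions on $\mathbb C_+$ [5, Theorem 2.16]. Theorem 1 follows by combining this with the almost periodicity results of [9].

Two later papers simplify the treatment of Riesz means. In [3, §3.3] they are written as convolutions with Fejér's kernel, using the approximation theorem for almost periodic functions. In [1, §2.2] Bayart extends Saksman's vertical convolution formula to general frequencies, and he uses it to estimate partial sums.

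Finally, $\lambda$ is said to *satisfy Bohr's theorem* if every $D\in\mathcal D^{\rm ext}_\infty(\lambda)$ converges uniformly on $\operatorname{Re}s\ge\varepsilon$ for every $\varepsilon>0$. By [6, Theorem 5.1], this is equivalent both to completeness of $\mathcal D_\infty(\lambda)$ and to $\mathcal D_\infty(\lambda)=\mathcal H_\infty(\lambda)$. As noted in the introduction of [2], that proof uses a variant of Carleson's theorem.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. We show that the norm on $\mathbb C_+$ and the norm on $G$ are both the supremum of the norms of one sequence of polynomials. The proof uses no summability theorem, almost periodicity, vertical limits, weak-star compactness or completeness theorem. Its deepest tools are the theorems of Montel and Riesz–Fischer.

The smoothing device is not new. Identities (2) and (3) below are instances of the Saksman–Bayart formula, and under absolute convergence our proof of (2) is the one in [1]. The simplification is that the polynomials never have to converge uniformly on a half-plane. Convergence in $L_2(G)$ suffices in one direction, and pointwise convergence far to the right suffices in the other. Both are immediate.

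Section 3, which is not needed for Theorem 1, treats arbitrary frequencies.

**Theorem 2.** *Let $\lambda$ be any frequency.*

**(A)** *A somewhere convergent series $D$ belongs to $\mathcal D^{\rm ext}_\infty(\lambda)$ if and only if $D=\mathcal Bf$ for some $f\in H^\lambda_\infty(G)$. In that case $\|D\|_\infty=\|f\|_\infty$.*

**(B)** *The following are equivalent:*

- (i) $\mathcal D^{\rm ext}_\infty(\lambda)=\mathcal D_\infty(\lambda)$;
- (ii) *$\mathcal B$ is an isometry of $H^\lambda_\infty(G)$ onto $\mathcal D_\infty(\lambda)$;*
- (iii) *$\lambda$ satisfies Bohr's theorem;*
- (iv) *$\mathcal D_\infty(\lambda)$ is complete.*

Part (A) contains [4, Theorem 4.10] and is known in substance from [5]. The equivalence of (ii)–(iv) is the result of [6] quoted above. To my knowledge, it is new that (i) alone implies the other three conditions. Thus the hypothesis $L(\lambda)<\infty$ can be deleted from [4, Theorem 4.12].

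## 2. Proof of Theorem 1

Fix a probability density $k$ on $\mathbb R$ whose Fourier transform
$$\varphi(x)=\int_{\mathbb R}e^{-ixt}k(t)\,dt$$
has compact support. For definiteness take $k(t)=\frac3{2\pi}\left(\frac{\sin t}{t}\right)^4$, so that $\varphi$ is a multiple of the fourfold convolution of $\mathbf 1_{[-1,1]}$. The function $\varphi$ is continuous, and $|\varphi|\le\varphi(0)=1$.

Given $D=\sum a_ne^{-\lambda_ns}$ and $r=1,2,\dots$, form the finite sums
$$P_r(s)=\sum_n\varphi(\lambda_n/r)\,a_ne^{-\lambda_ns},\qquad p_r=\sum_n\varphi(\lambda_n/r)\,a_nh_n .$$
Then
$$\sup_{\mathbb C_+}|P_r|=\sup_{t\in\mathbb R}|P_r(it)|=\|p_r\|_\infty. \tag{1}$$
The first equality is the maximum principle for bounded holomorphic functions on a half-plane. The second holds because $P_r(it)=p_r(\beta(t))$ and $\beta$ has dense range.

For $M\ge0$ let $K_M=\{g\in L_2(G):|g|\le M\text{ a.e.}\}$. This set is closed and convex in $L_2(G)$.

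**Proposition 3.** *Suppose that $D$ converges absolutely for $\operatorname{Re}s>c$, where $c>0$. Then the following are equivalent:*

- (a) *$D\in\mathcal D^{\rm ext}_\infty(\lambda)$ and $\|D\|_\infty\le M$;*
- (b) *$\|p_r\|_\infty\le M$ for all $r$;*
- (c) *$D=\mathcal Bf$ for some $f\in H^\lambda_\infty(G)$ with $\|f\|_\infty\le M$.*

*Proof.* **(a)⇒(b).** Let $F$ be the bounded extension of $D$. For $\operatorname{Re}s>c$, termwise integration gives
$$P_r(s)=\int_{\mathbb R}F(s+it/r)\,k(t)\,dt. \tag{2}$$
Both sides are holomorphic on $\mathbb C_+$, so (2) holds throughout $\mathbb C_+$. Hence $|P_r|\le M$ there, and (1) gives (b).

**(b)⇒(a).** By (1) and Montel's theorem, a subsequence of $(P_r)$ converges on $\mathbb C_+$ to a holomorphic function $F$ with $|F|\le M$. For $\operatorname{Re}s>c$, dominated convergence gives $P_r(s)\to D(s)$. So $F$ extends $D$.

**(c)⇒(b).** The translates
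$$f_t=f(\,\cdot\,\beta(t))=\sum_n a_ne^{-i\lambda_nt}h_n$$
lie in $K_M$ and depend continuously on $t$ in $L_2(G)$. Comparing Fourier coefficients gives
$$p_r=\int_{\mathbb R}f_{t/r}\,k(t)\,dt, \tag{3}$$
where the integral is taken in $L_2(G)$. Since $K_M$ is closed and convex, it contains this average.

**(b)⇒(c).** By orthonormality,
$$\sum_n|\varphi(\lambda_n/r)a_n|^2=\|p_r\|_2^2\le M^2.$$
Letting $r\to\infty$ shows that $(a_n)\in\ell_2$. Put $f=\sum a_nh_n\in L_2(G)$. By dominated convergence,
$$\|f-p_r\|_2^2=\sum_n|1-\varphi(\lambda_n/r)|^2|a_n|^2\longrightarrow0 .$$
Since $K_M$ is closed, $f\in K_M$. ∎

*Proof of Theorem 1.* For $b>L(\lambda)$ we have $\sum e^{-b\lambda_n}<\infty$. Hence a series whose terms are bounded at one point converges absolutely on some half-plane. This applies to every $D\in\mathcal D^{\rm ext}_\infty(\lambda)$. It also applies to every $\mathcal Bf$, since then $|a_n|\le\|f\|_\infty$. The equivalence of (a) and (c), for all $M$, is therefore the assertion of the theorem. ∎

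## 3. Arbitrary frequencies

For $D=\sum a_ne^{-\lambda_ns}$ and $\delta>0$, write
$$S_N(s)=\sum_{n\le N}a_ne^{-\lambda_ns},\qquad A_N=\sum_{n\le N}a_n,\qquad q_\delta(D)=\sup_N e^{-\delta\lambda_N}|A_N|.$$
We need two classical consequences of summation by parts.

**Lemma 4.** *If $D$ converges at $s=\delta$, then $q_\delta(D)<\infty$. If $q_\delta(D)<\infty$, then $D$ converges whenever $\sigma=\operatorname{Re}s>\delta$, and*
$$|D(s)-S_N(s)|\le q_\delta(D)\Big(1+\frac{|s|}{\sigma-\delta}\Big)e^{-(\sigma-\delta)\lambda_N}. \tag{4}$$

*Proof.* The identity
$$A_N=S_N(\delta)e^{\delta\lambda_N}-\sum_{n<N}S_n(\delta)\big(e^{\delta\lambda_{n+1}}-e^{\delta\lambda_n}\big)$$
gives $q_\delta(D)\le2\sup_n|S_n(\delta)|$. For the second assertion put $A(x)=\sum_{\lambda_n\le x}a_n$. Then $|A(x)|\le q_\delta(D)e^{\delta x}$, and
$$S_N(s)=A_Ne^{-\lambda_Ns}+s\int_0^{\lambda_N}A(x)e^{-xs}\,dx .$$
So $S_N(s)$ tends to $s\int_0^\infty A(x)e^{-xs}\,dx$, and subtraction gives (4). ∎

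### Proof of Theorem 2(A)

It suffices to show that Proposition 3 holds for every series $D$ that converges at some real point $c>0$. Absolute convergence was used only twice, each time at a fixed $s$ with $\sigma=\operatorname{Re}s>c$.

The first use was the termwise integration in (2). By Lemma 4, there is a constant $C$, independent of $t$ and $N$, such that
$$|D(s+it/r)-S_N(s+it/r)|\le C(1+|t|)\,e^{-(\sigma-c)\lambda_N}.$$
Our kernel satisfies $\int(1+|t|)k(t)\,dt<\infty$, so termwise integration remains valid.

The second use was the limit $P_r(s)\to D(s)$. Since $k$ has a finite first moment, $\varphi$ is continuously differentiable. Writing $\varphi(\lambda_n/r)=-\int_{\lambda_n/r}^\infty\varphi'(u)\,du$, we obtain
$$P_r(s)=-\int_0^\infty\varphi'(u)\sum_{\lambda_n\le ru}a_ne^{-\lambda_ns}\,du .$$
The inner sums are bounded uniformly in $r$ and $u$, and they tend to $D(s)$ for each $u>0$. By dominated convergence, $P_r(s)\to\varphi(0)D(s)=D(s)$. ∎

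### Proof of Theorem 2(B)

For $f\in H^\lambda_\infty(G)$, write $A_N(f)$ and $q_\delta(f)$ for the quantities attached to $\mathcal Bf$. Note that
$$|A_N(f)|\le N\|f\|_\infty. \tag{5}$$
Consider one more condition:

- (v) For every $\delta>0$ there is $C_\delta$ such that $q_\delta(p)\le C_\delta\|p\|_\infty$ for all finite linear combinations $p$ of the $h_n$.

The implications (iii)⇒(i) and (ii)⇒(iv) are immediate. We show that each of (i) and (iv) implies (v), and that (v) implies both (ii) and (iii).

**(i)⇒(v).** Fix $\delta>0$ and let
$$X=\{f\in H^\lambda_\infty(G):q_{2\delta}(f)<\infty\},\qquad \|f\|_X=\|f\|_\infty+q_{2\delta}(f).$$
This is a Banach space. Indeed, it is isometric to the subspace of $H^\lambda_\infty(G)\oplus_1\ell_\infty$ consisting of the pairs $(f,y)$ with $y_N=e^{-2\delta\lambda_N}A_N(f)$ for all $N$, and that subspace is closed by (5).

Let $f\in X$. By Lemma 4, $\mathcal Bf$ converges somewhere, so by (A) it lies in $\mathcal D^{\rm ext}_\infty(\lambda)$. By (i) it converges at $\delta$, and hence $q_\delta(f)<\infty$. The uniform boundedness principle, applied to the functionals $e^{-\delta\lambda_N}A_N$, now gives a constant $C$ such that
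$$q_\delta(f)\le C\big(\|f\|_\infty+q_{2\delta}(f)\big)\qquad(f\in X).$$

Choose $m$ with $Ce^{-\delta\lambda_m}\le\frac12$. Treating $N\le m$ and $N>m$ separately and using (5), we find
$$q_{2\delta}(f)\le m\|f\|_\infty+e^{-\delta\lambda_m}q_\delta(f).$$
Therefore
$$q_\delta(f)\le C(1+m)\|f\|_\infty+\tfrac12q_\delta(f).$$
Since $q_\delta(f)$ is finite, $q_\delta(f)\le2C(1+m)\|f\|_\infty$. This proves (v), because $X$ contains every finite linear combination of the $h_n$.

**(iv)⇒(v).** The functionals $e^{-\delta\lambda_N}A_N$ are continuous on $\mathcal D_\infty(\lambda)$ by (A) and (5). They are pointwise bounded by Lemma 4. The uniform boundedness principle and the norm equality in (A) give (v).

**(v)⇒(ii) and (iii).** Let $f\in H^\lambda_\infty(G)$ and $D=\mathcal Bf$. Identity (3) requires no convergence of $D$, and it gives $\|p_r\|_\infty\le\|f\|_\infty$. For each $N$ we have $A_N(p_r)\to A_N(f)$, so (v) yields
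$$q_\delta(f)\le C_\delta\|f\|_\infty .$$
Apply this to the translate $f_t$, which has the same norm as $f$ and has coefficients $a_ne^{-i\lambda_nt}$. Lemma 4, used at a real point $\sigma\ge2\delta$, shows that $D(\sigma+it)$ converges and that
$$|D(\sigma+it)-S_N(\sigma+it)|\le3C_\delta\|f\|_\infty\,e^{-\delta\lambda_N}\qquad(\sigma\ge2\delta,\ t\in\mathbb R).$$
Thus every $\mathcal Bf$ converges uniformly on $\operatorname{Re}s\ge\varepsilon$ for every $\varepsilon>0$. By (A), $\mathcal B$ is then an isometry of $H^\lambda_\infty(G)$ onto $\mathcal D^{\rm ext}_\infty(\lambda)$. Every series in that space therefore converges in the manner just shown. This gives both (ii) and (iii). ∎
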